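\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathfrak{E}}

\title{A short proof that Scott spectral gaps for trees are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Harrison-Trainor and Kim showed that every satisfiable $\Pi_\alpha$ sentence of trees has a model of Scott rank at most $\alpha+2$. We give a short proof which uses neither forcing nor a Henkin construction. Starting from any model, we go through the levels in order and replace the subtree at each node by a fixed representative of its $\alpha$-back-and-forth class. The limit has the same $\Pi_\alpha$ theory as the original tree, and it has a $\Pi_{\alpha+3}$ Scott sentence which simply counts children.
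\end{abstract}

\section{Introduction}

By a theorem of Scott \cite{Sco65}, each countable structure $\mc{A}$ is, up to isomorphism, the only countable model of some sentence of $\mc{L}_{\omega_1\omega}$, called a \emph{Scott sentence} for $\mc{A}$. Following Montalb\'an \cite{Mon15}, the \emph{Scott rank} of $\mc{A}$ is the least $\alpha$ for which this sentence can be taken to be $\Pi_{\alpha+1}$. The Scott ranks of the countable models of a sentence $\varphi$ form its \emph{Scott spectrum}, and one can ask how far above the complexity of $\varphi$ this spectrum may begin.

In general there is no bound. Harrison-Trainor \cite{HT18} found $\Pi_2$ sentences whose spectra begin arbitrarily high. For linear orders, however, Gonzalez and Harrison-Trainor \cite{GHT24} showed that the gap is bounded by a constant. They also showed that a class with bounded gaps cannot be faithfully Borel complete in the sense of Friedman and Stanley \cite{FS89}. For linear orders and trees, the failure of faithful Borel completeness is originally due to Gao \cite{Gao01}, who derived it from a strong form of Vaught's conjecture for these classes. Boolean algebras have recently turned out to behave in the opposite way \cite{GHTM26}.

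This paper is about \emph{trees}, by which we mean countable rooted trees in the language with a constant $r$ for the root and a binary relation $P$ for the parent relation. We give a new proof of the following theorem.

\begin{thm}[Harrison-Trainor and Kim \cite{HTK26}]\label{thm:HTK}
If a $\Pi_\alpha$ sentence is true in some tree, then it is true in a tree which has a $\Pi_{\alpha+3}$ Scott sentence, and so has Scott rank at most $\alpha+2$.
\end{thm}

\noindent For $\alpha=0$ the one-node tree works, since all trees satisfy the same quantifier-free sentences. For $\alpha\geq 1$ we prove a stronger statement, in which the whole $\Pi_\alpha$ theory of a given tree is kept unchanged.

\begin{thm}\label{thm:main}
Let $1\leq\alpha<\omega_1$. For every tree $T$ there is a tree which satisfies exactly the same $\Pi_\alpha$ sentences as $T$ and has a $\Pi_{\alpha+3}$ Scott sentence.
\end{thm}

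The proof in \cite{HTK26} adapts the method of \cite{GHT24}. It builds a generic tree by a Henkin construction over a fragment of the $\E_\alpha$ hierarchy of \cite{CGHT25}, making subtrees different whenever it can. It then analyzes the automorphism orbits according to whether conditions force unity or splitting. We go in the other direction, and make subtrees isomorphic whenever $\Pi_\alpha$ sentences cannot tell them apart. This can be done to any given tree, one level at a time. Nothing is lost in the limit, because a formula can bound the levels of its witnesses at no cost in complexity. The only outside result used is Karp's theorem on the back-and-forth relations.

Several ingredients have well-known antecedents. Lemma \ref{lem:replace} is a standard composition argument in the style of Feferman and Vaught \cite{FV59}. A version of it, along with the relativization of sentences to subtrees, appears in \cite[Section 3]{HTK26}. Lemma \ref{lem:limit} is modelled on the elementary chain theorem of Tarski and Vaught \cite{TV57}. Keeping one subtree of each type is analogous to passing to a regular tree in automata theory \cite{Rab72}, where it is also standard to describe a tree by the number of children of each type (see, e.g., \cite{Cou22}).

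Theorem \ref{thm:main} is proved in Sections \ref{sec:cones} and \ref{sec:main}. The argument of \cite{HTK26} also applies to $\E_{\alpha+1}$ sentences, and in Section \ref{sec:existential} we recover that extension as well.

\section{Back-and-forth relations and infinitary formulas}

All structures and ordinals are countable, and tuples are finite and possibly empty. The $\Sigma_0$ and $\Pi_0$ formulas are the finitary quantifier-free ones. For $\alpha\geq 1$, a $\Sigma_\alpha$ formula is a countable disjunction of formulas $\exists\bar y\,\psi$ with each $\psi$ in $\Pi_\beta$ for some $\beta<\alpha$, and a $\Pi_\alpha$ formula is the negation of a $\Sigma_\alpha$ formula. We identify logically equivalent formulas, so both classes are closed under finite conjunctions and disjunctions.

\begin{defn}
We write $(A,\bar a)\leq_0(B,\bar b)$ if $\bar a$ and $\bar b$ satisfy the same atomic formulas. For $\alpha\geq 1$, we write $(A,\bar a)\leq_\alpha(B,\bar b)$ if, whenever $\beta<\alpha$ and $\bar d\in B$, some $\bar c\in A$ satisfies $(B,\bar b\bar d)\leq_\beta(A,\bar a\bar c)$. We write $\equiv_\alpha$ when $\leq_\alpha$ holds in both directions.
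\end{defn}

\noindent Since our language is finite, there is no need to restrict the atomic formulas used in $\leq_0$.

\begin{thm}[Karp \cite{Kar65}; see {\cite[Chapter 15]{AK00}}]
We have $(A,\bar a)\leq_\alpha(B,\bar b)$ if and only if $\bar b$ satisfies in $B$ all of the $\Pi_\alpha$ formulas which $\bar a$ satisfies in $A$.
\end{thm}

\noindent Thus $\equiv_\alpha$ means agreement on all $\Sigma_\alpha$ and $\Pi_\alpha$ formulas. We use this without further comment.

\section{Back-and-forth relations and cones}\label{sec:cones}

Fix $\alpha\geq 1$. The \emph{level} of a node is its distance from the root. For each $k$, ``$y$ has level less than $k$'' is expressed by a finitary existential formula. Two trees \emph{agree up to level $n$} if their substructures consisting of the nodes of level at most $n$ are equal.

\begin{defn}
The \emph{cone} $A_x$ of a tree $A$ at a node $x$ is the tree with root $x$ formed by $x$ and all of its descendants.
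\end{defn}

The relation $y\in A_x$ is defined by a $\Sigma_1$ formula. Given a sentence $\psi$, replace $r$ by $x$ and restrict all quantifiers to this formula. The resulting formula $\psi{\restriction}x$ says that $A_x\models\psi$, and it is $\Sigma_\alpha$ or $\Pi_\alpha$ whenever $\psi$ is.

\begin{lem}\label{lem:define}
For each node $u$ of a tree $A$, the set $\{x : A_x\equiv_\alpha A_u\}$ is definable in $A$ by a $\Pi_{\alpha+1}$ formula without parameters.
\end{lem}
\begin{proof}
For each of the countably many $v\in A$ with $A_v\not\equiv_\alpha A_u$, choose a $\Sigma_\alpha$ or $\Pi_\alpha$ sentence $\psi_v$ true in $A_u$ and false in $A_v$. Then $\bigwedge_v\psi_v{\restriction}x$ defines the set.
\end{proof}

Replacing cones by equivalent ones does not change the type of a tree, because the back-and-forth game can be played in each cone separately.

\begin{lem}\label{lem:replace}
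Let $X$ be a set of nodes of $A$ whose cones are pairwise disjoint, and let $C$ be the set of nodes outside these cones. Let $B$ be obtained from $A$ by replacing $A_x$, for each $x\in X$, by a tree $B_x\equiv_\alpha A_x$ with root $x$. Then $(A,\bar c)\equiv_\alpha(B,\bar c)$ for all $\bar c\in C$.
\end{lem}
\begin{proof}
Call tuples $\bar a\in A$ and $\bar b\in B$ of the same length \emph{aligned} if, for each $i$, either $a_i=b_i\in C$, or $a_i\in A_x$ and $b_i\in B_x$ for the same $x\in X$. Write $\bar a^x$ for the subtuple of $\bar a$ lying in the cone at $x$. We show by induction on $\beta$ that, for aligned tuples,
\[ (A_x,\bar a^x)\leq_\beta(B_x,\bar b^x)\text{ for all }x\in X \quad\Longrightarrow\quad (A,\bar a)\leq_\beta(B,\bar b),\]
and likewise with the two sides exchanged. The lemma is the case $\beta=\alpha$ and $\bar a=\bar b=\bar c$.

For $\beta=0$, atomic facts within $C$ or within a single cone are preserved by assumption. The only remaining edges join a node $x\in X$ to its parent. These are also preserved, since $x$ is named by $r$ in both cones and so $a_i=x$ if and only if $b_i=x$.

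For $\beta>0$, let $\gamma<\beta$ and $\bar d\in B$. Form $\bar e\in A$ aligned with $\bar d$ by copying the entries in $C$ and choosing, for each $x\in X$, a tuple $\bar e^x$ with $(B_x,\bar b^x\bar d^x)\leq_\gamma(A_x,\bar a^x\bar e^x)$. The induction hypothesis gives $(B,\bar b\bar d)\leq_\gamma(A,\bar a\bar e)$.
\end{proof}

The next lemma allows us to make such replacements at every level in turn.

\begin{lem}\label{lem:limit}
Let $U$ and $A^0,A^1,\ldots$ be trees. Suppose that, for each $n$, $A^n$ agrees with $U$ up to level $n$, and $(A^n,\bar c)\equiv_\alpha(A^{n+1},\bar c)$ for all tuples $\bar c$ of nodes of level less than $n$. Then $A^0\equiv_\alpha U$.
\end{lem}
\begin{proof}
We show by induction on $\beta\leq\alpha$ that, for all $n$, each tuple $\bar c$ of nodes of level less than $n$ satisfies the same $\Sigma_\beta$ formulas (and hence the same $\Pi_\beta$ formulas) in $A^n$ as in $U$. This is clear for $\beta=0$.

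Let $\beta>0$. Since every node has finite level, each $\Sigma_\beta$ formula is equivalent, in all trees, to a disjunction of formulas of the form
\[ \chi(\bar x) := \exists\bar y\,\big[\text{the entries of $\bar y$ have level less than $k$}\ \wedge\ \psi(\bar x,\bar y)\big], \]
where $k<\omega$ and $\psi$ is $\Pi_\gamma$ for some $\gamma<\beta$. So it is enough to consider such a $\chi$, which is itself $\Sigma_\beta$. For $m=\max(n,k)$ we have
\[ A^n\models\chi(\bar c)\iff A^m\models\chi(\bar c)\iff U\models\chi(\bar c). \]
The first equivalence holds because $(A^n,\bar c)\equiv_\alpha(A^m,\bar c)$. For the second, $A^m$ and $U$ have the same tuples $\bar d$ of nodes of level less than $k$, and by the induction hypothesis they agree on $\psi(\bar c,\bar d)$ for each of them.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first turn $T$ into a tree $T^*\equiv_\alpha T$ in which $\equiv_\alpha$-equivalent cones are isomorphic. We then write down a Scott sentence for $T^*$.

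\subsection{Construction of the tree}

\begin{prop}\label{prop:star}
Let $T$ be a tree, and let $\mc{C}$ be the class of trees isomorphic to a cone of $T$. We can assign to each $A\in\mc{C}$ a tree $A^*$ so that, for all $A,B\in\mc{C}$:
\begin{enumerate}
\item $A^*\equiv_\alpha A$;
\item if $A^*\equiv_\alpha B^*$, then $A^*\cong B^*$;
\item every cone of $A^*$ is isomorphic to $D^*$ for some $D\in\mc{C}$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose one representative from each $\equiv_\alpha$-class of $\mc{C}$. Given $A\in\mc{C}$, let $A^0=A$. Obtain $A^{n+1}$ from $A^n$ by replacing the cone at each node $x$ of level $n$ by a copy, with root $x$, of the representative of that cone. This makes sense because $\mc{C}$ is closed under taking cones, so inductively the cones of $A^n$ at level $n$ belong to $\mc{C}$. Since $A^n$ and $A^{n+1}$ agree up to level $n$, there is a tree $A^*$ which agrees with each $A^n$ up to level $n$.

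(1) Apply Lemma \ref{lem:replace} with $X$ the set of nodes of level $n$. It shows that $(A^n,\bar c)\equiv_\alpha(A^{n+1},\bar c)$ for all tuples $\bar c$ of nodes of level less than $n$. By Lemma \ref{lem:limit}, $A\equiv_\alpha A^*$.

(2) By (1) we have $A\equiv_\alpha B$, so $A^1$ and $B^1$ are copies of the same representative. Let $f_1\colon A^1\to B^1$ be an isomorphism. Given an isomorphism $f_n\colon A^n\to B^n$, corresponding cones at level $n$ are replaced by copies of the same representative. So there is an isomorphism $f_{n+1}\colon A^{n+1}\to B^{n+1}$ equal to $f_n$ on the nodes of level at most $n$. The limit of the $f_n$ is an isomorphism $A^*\to B^*$.

(3) Let $x\in A^*$ have level $n$, and let $D=(A^n)_x\in\mc{C}$. The sequence $(A^n)_x,(A^{n+1})_x,\ldots$ is a run of the same construction starting from $D$, and its limit is $(A^*)_x$. As in (2), the choice of copies does not affect the isomorphism type of the limit, so $(A^*)_x\cong D^*$.
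\end{proof}

\subsection{Verification}

\begin{lem}\label{lem:scott}
Let $U$ be a tree and $\gamma\geq 1$. Suppose that for each $u\in U$ the set $\{x : U_x\cong U_u\}$ is definable in $U$ by a $\Sigma_\gamma$ formula without parameters. Then $U$ has a $\Pi_{\gamma+1}$ Scott sentence.
\end{lem}
\begin{proof}
These sets partition $U$ into countably many classes. Choose one $\Sigma_\gamma$ definition $\theta_i$ for each class, with $\theta_0$ defining the class of the root. All nodes satisfying $\theta_i$ have isomorphic cones, so they have the same number $m_{ij}\leq\omega$ of children satisfying $\theta_j$. Let $\sigma$ say that
\begin{enumerate}
\item[(a)] the structure is a tree;
\item[(b)] each node satisfies exactly one $\theta_i$, and the root satisfies $\theta_0$;
\item[(c)] for all $i$ and $j$, each node satisfying $\theta_i$ has exactly $m_{ij}$ children satisfying $\theta_j$.
\end{enumerate}
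Clause (a) is $\Pi_2$: the root has no parent, each node has at most one parent, and each node has finite level. Clause (b) is the conjunction of $\theta_0(r)$, $\forall x\bigvee_i\theta_i(x)$, and $\forall x\,\neg(\theta_i(x)\wedge\theta_j(x))$ for $i\neq j$, so it is $\Pi_{\gamma+1}$. For (c), given $k<\omega$, let $\mu_{jk}(x)$ be the $\Sigma_\gamma$ formula saying that $x$ has at least $k$ children satisfying $\theta_j$. Then (c) is the conjunction of the $\Pi_{\gamma+1}$ sentences
\[ \forall x\,[\theta_i(x)\to\mu_{jk}(x)]\ \text{ for }k\leq m_{ij}, \qquad \forall x\,[\theta_i(x)\to\neg\mu_{jk}(x)]\ \text{ for }k>m_{ij}. \]
Thus $\sigma$ is a $\Pi_{\gamma+1}$ sentence true in $U$.

Given a countable $V\models\sigma$, we build an isomorphism $U\to V$ level by level, matching only nodes which satisfy the same $\theta_i$. First match the roots. If $u$ and $v$ have been matched and satisfy $\theta_i$, then for each $j$ both have $m_{ij}$ children satisfying $\theta_j$, and we match these by any bijection. By (b) this gives a bijection between the children of $u$ and those of $v$, and by (a) every node is eventually matched.
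\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:HTK}]
Let $U=T^*$ be given by Proposition \ref{prop:star}. By (1), $U\equiv_\alpha T$. By (2) and (3), for each $u\in U$,
\[ \{x : U_x\cong U_u\}=\{x : U_x\equiv_\alpha U_u\}. \]
By Lemma \ref{lem:define} this set is $\Pi_{\alpha+1}$-definable, and hence $\Sigma_{\alpha+2}$-definable. By Lemma \ref{lem:scott}, $U$ has a $\Pi_{\alpha+3}$ Scott sentence. This proves Theorem \ref{thm:main}. For Theorem \ref{thm:HTK}, take $T$ to be any tree satisfying the given sentence.
\end{proof}

\begin{remark}
At limit ordinals the proof gives a better bound. If $\alpha$ is a limit, each $\Sigma_\alpha$ sentence is a disjunction of sentences of complexity below $\alpha$, so the sentences $\psi_v$ in Lemma \ref{lem:define} can be chosen of complexity below $\alpha$. The resulting definition is then $\Pi_\alpha$, and $T^*$ has a $\Pi_{\alpha+2}$ Scott sentence.
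\end{remark}

\section{Existential sentences}\label{sec:existential}

Harrison-Trainor and Kim obtain the conclusion of Theorem \ref{thm:HTK} for the class of $\E_{\alpha+1}$ sentences, which includes the $\Sigma_{\alpha+1}$ sentences. We need only one fact about this class \cite{CGHT25}. An $\E_{\alpha+1}$ sentence is a disjunction of sentences $\exists\bar x\,\psi(\bar x)$ where $\psi$ is preserved by $\leq_\alpha$, in the sense that $A\models\psi(\bar a)$ and $(A,\bar a)\leq_\alpha(B,\bar b)$ imply $B\models\psi(\bar b)$. So their result follows by applying the next proposition to a witness $\bar a$.

\begin{prop}
Let $T$ be a tree, $\bar a\in T$, and $\alpha\geq 1$. There are a tree $V$ with a $\Pi_{\alpha+3}$ Scott sentence and a tuple $\bar b\in V$ such that $(T,\bar a)\leq_\alpha(V,\bar b)$.
\end{prop}
\begin{proof}
Let $F$ be the finite set consisting of the root, the entries of $\bar a$, and their ancestors. Form $U$ from $T$ by replacing $T_x$ with a copy of $(T_x)^*$ for each $x\notin F$ whose parent is in $F$. By Lemma \ref{lem:replace}, $(T,\bar a)\equiv_\alpha(U,\bar a)$. By Proposition \ref{prop:star}, $\equiv_\alpha$-equivalent cones of $U$ at nodes outside $F$ are isomorphic. So each $\equiv_\alpha$-class contains only finitely many cones of $U$ up to isomorphism.

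Now apply Proposition \ref{prop:star} to $U$, with $\alpha+1$ in place of $\alpha$, to get $V\equiv_{\alpha+1}U$. Since $V\leq_{\alpha+1}U$, there is $\bar b\in V$ with $(U,\bar a)\leq_\alpha(V,\bar b)$, and hence $(T,\bar a)\leq_\alpha(V,\bar b)$.

Every cone of $V$ is $\equiv_{\alpha+1}$-equivalent to a cone of $U$, and $\equiv_{\alpha+1}$-equivalent cones of $V$ are isomorphic. So each $\equiv_\alpha$-class contains only finitely many cones of $V$ up to isomorphism, and any two of these are separated by a $\Sigma_{\alpha+1}$ or $\Pi_{\alpha+1}$ sentence. We can therefore define $\{x : V_x\cong V_v\}$ by the conjunction of the $\Pi_{\alpha+1}$ formula from Lemma \ref{lem:define} and finitely many $\Sigma_{\alpha+1}$ or $\Pi_{\alpha+1}$ formulas. This conjunction is $\Sigma_{\alpha+2}$, and Lemma \ref{lem:scott} completes the proof.
\end{proof}

\end{document}
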